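\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\title[Threefold additive energy of lattice circles]
{A short proof of the sharp bound for the threefold additive energy of lattice circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Xie and Zhang that the lattice
circle $P_n=\{z\in\Z^2:|z|^2=n\}$ has threefold additive energy at most
$C|P_n|^3$. The original proof rests on a logarithmic $L^6$ estimate
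and the Evertse--Schlickewei--Schmidt theorem, and a later one on Vojta's
height inequality. We need none of these. Our tools are unique
factorization in $\Z[i]$, convexity, interpolation, and the classical
inequalities of M.~Riesz and Burkholder. The simplification comes from
using congruences at many prime factors of $n$ at once.
\end{abstract}
\maketitle

\section{Introduction}
The $k$-fold additive energy of a finite set $S\subset\Z^2$ is the number
\[
 J_k(S)=\#\{(z_1,\ldots,z_{2k})\in S^{2k}:
             z_1+\cdots+z_k=z_{k+1}+\cdots+z_{2k}\}.
\]
This paper concerns the case $k=3$ for the sets
\[
 P_n=\{z\in\Z^2:|z|^2=n\},\qquad n\ge1.
\]
Its purpose is to give a simple proof of the following result of Xie and
Zhang \cite[Theorem~1.1]{XZ}.

\begin{theorem}\label{thm:main}
The inequality
\begin{equation}\label{eq:main}
 J_3(P_n)\le C|P_n|^3
\end{equation}
holds for all $n\ge1$, with $C$ independent of $n$.
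\end{theorem}

Only the constant can be improved, since $J_3(S)\ge|S|^3$ for every
finite set $S$.

\subsection{Background and related work}
The quantity $J_3(P_n)$ appears in the work of Krishnapur, Kurlberg and
Wigman on arithmetic random waves, which contains Bourgain's estimate
$J_3(P_n)=o(|P_n|^4)$ \cite[Theorem~2.2]{KKW}. Bombieri and Bourgain
\cite{BB} lowered the exponent to $7/2$. The possibility of
\eqref{eq:main} was raised in these two papers.

Cushman, Demeter and Wu \cite[Theorem~1.1]{CDW} reached the exponent
$3+\eps$ for all finite subsets of a strictly convex curve. For sets of
rational points on the unit circle or the parabola, Li and Yung
\cite[Theorem~1.1]{LY} obtained
\begin{equation}\label{eq:log}
 J_3(S)\le C|S|^3\log(2+|S|)
\end{equation}
by a considerably more delicate $p$-adic high-low argument.
Deng--Fan--Guo--Guo--Luo \cite{DFGGL} treated the parabola independently,
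and proved a weak $L^6$ estimate there.

We know of two earlier proofs of Theorem~\ref{thm:main}. Xie and Zhang
\cite{XZ} first establish a weak $L^6$ estimate for toral eigenfunctions,
which gives \eqref{eq:log} for $S\subset P_n$. They then remove the
logarithm for $S=P_n$ by an arithmetic argument that uses the
Evertse--Schlickewei--Schmidt theorem on unit equations \cite{ESS}. More
recently, L.~Zhang and W.~Zhang \cite[Theorem~A]{ZZ} deduced uniform $L^p$
bounds for toral eigenfunctions, for all finite $p$, from a case of
Vojta's height inequality, which they take from a preprint of OpenAI.
Their conclusion is much stronger than \eqref{eq:main}. The eigenfunction
estimates of \cite{XZ,ZZ} are neither used nor reproved here.

\subsection{Congruences at many primes}
Let $r$ be the number of primes $p\equiv1\pmod4$ dividing $n$. The
argument of \cite[Section~4]{XZ} works modulo the largest of them and
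gains a factor $1/(r+1)$. This gain has to pay for the loss in an energy
bound for subsets of $P_n$. For that reason the argument needs the precise
loss in \eqref{eq:log}, and it needs \cite{ESS} to reduce to the case
$\log|P_n|\le C(r+1)$.

We gain a power of $|P_n|$ instead. Suppose that $n$ is a radius at which
$J_3(P_n)/|P_n|^3$ reaches a large record value. The triangle inequality
then shows that, for \emph{each} of the $r$ primes, a fixed proportion of
the solutions of $z_1+z_2+z_3=z_4+z_5+z_6$ have $z_1\ne z_4$ and
$z_1/z_4\equiv1$ modulo that prime. Many solutions must therefore satisfy
many of these congruences simultaneously. On the other hand, the
congruence classes for a composite modulus are small, and the chords of
different classes have essentially different $p$-adic directions. By
orthogonality, simultaneous congruences are rare. The two estimates
conflict by a power of $|P_n|$, so the bound
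$J_3(S)\le C_\eps|S|^{3+\eps}$ for subsets is enough. We include its proof,
which takes less than a page.

Several ingredients come from earlier work. The bound with exponent
$3+\eps$ and its proof by interlacing, sector projections and
interpolation are due to Cushman, Demeter and Wu \cite{CDW}. We only
replace their count of gaps by the familiar Cauchy--Schwarz argument over
cells. Passing to an extremal radius, splitting the circle at a Gaussian
prime, and separating chords by their direction modulo $p$ are ideas of
\cite[Section~4]{XZ}. Proposition~\ref{prop:classes} is a variant of the
rotation count \cite[Proposition~5.4]{XZ}, and our sum over squarefree
moduli is modelled on \cite[Lemma~5.2]{XZ}. In \cite{XZ} these last two
results serve only for the energies $J_k$ with $k\ge4$. What is new here
is the estimate for composite moduli in Proposition~\ref{prop:upper} and
the averaging argument that sets it against
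Proposition~\ref{prop:lower}.

\subsection{Organization}
Section~\ref{sec:prelim} contains three short lemmas on Fourier
projections and the notation for congruences. In Section~\ref{sec:proof}
we state four propositions, derive Theorem~\ref{thm:main} from them, and
prove each in turn.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier projections}
Constants $C$ are absolute unless a subscript shows what they depend on.
Norms of functions on $\T^2=\mathbb R^2/\Z^2$ refer to Haar probability
measure. To a finite set $S\subset\Z^2$ we attach
\[
 f_S(x)=\sum_{z\in S}e^{2\pi iz\cdot x},\qquad
 h_S(x)=|f_S(x)|^2-|S|
       =\sum_{\substack{z,w\in S\\z\ne w}}e^{2\pi i(z-w)\cdot x}.
\]
The frequencies of $h_S$ are the \emph{chords} of $S$. From orthogonality
and $|S|=\|f_S\|_2^2\le\|f_S\|_6^2$ we get
\begin{equation}\label{eq:h}
 J_3(S)=\|f_S\|_6^6,\qquad \|h_S\|_3\le2J_3(S)^{1/3}.
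\end{equation}
For $\Sigma\subset\Z^2$, let $\Pi_\Sigma$ be the Fourier multiplier with
symbol $\mathbf1_\Sigma$, and let $\|\Pi_\Sigma\|_{t\to t}$ be its
operator norm on $L^t(\T^2)$. We shall use three classical theorems. In
the first two, $1<t<\infty$.
\begin{itemize}
\item \emph{M.~Riesz} \cite{Riesz}. The projection onto the nonnegative
frequencies is bounded on $L^t(\T)$.
\item \emph{Burkholder} \cite{Burkholder}. If $E_0,\ldots,E_k$ are the
conditional expectations for nested $\sigma$-algebras on a probability
space, and $\epsilon_j\in\{0,1\}$, then
$\sum_{j<k}\epsilon_j(E_j-E_{j+1})$ has norm at most $C_t$ on $L^t$.
\item \emph{Riesz--Thorin for mixed norms} \cite{BP}. If a linear map has
norm at most $A$ from $\ell^s(L^t)$ to $L^t$ for two points
$(1/s,1/t)\in(0,1]^2$, then the same holds on the segment joining them.
\end{itemize}

Versions of the next lemma appear in \cite{CDW,DFGGL} and in
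\cite[Lemma~2.1]{XZ}.

\begin{lemma}\label{lem:sum}
Let $3<t<\infty$, $\frac1s=\frac23+\frac1{3(t-2)}$ and $A\ge1$. Let
$\Sigma_1,\ldots,\Sigma_L\subset\Z^2$ satisfy
$\|\Pi_{\Sigma_j}\|_{t\to t}\le A$, and assume that no point lies in more
than $A$ of these sets. If $g_j$ is a trigonometric polynomial with
frequencies in $\Sigma_j$, then
\[
 \Bigl\|\sum_jg_j\Bigr\|_3\le A\Bigl(\sum_j\|g_j\|_3^s\Bigr)^{1/s}.
\]
\end{lemma}
\begin{proof}
The map $(u_j)\mapsto\sum_j\Pi_{\Sigma_j}u_j$ has norm at most $A^{1/2}$
from $\ell^2(L^2)$ to $L^2$, by Parseval and Cauchy--Schwarz. It has norm
at most $A$ from $\ell^1(L^t)$ to $L^t$, by the triangle inequality. For
$\theta=t/(3(t-2))$ we have
$(\frac1s,\frac13)=(1-\theta)(\frac12,\frac12)+\theta(1,\frac1t)$.
Interpolate and take $u_j=g_j$.
\end{proof}

A \emph{real sector} is a set
$\{(a,b)\in\Z^2:a\ne0,\ \alpha\le b/a\le\beta\}$ with
$\alpha,\beta\in\Q$.

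\begin{lemma}\label{lem:real}
If $\Sigma$ is a real sector and $1<t<\infty$, then
$\|\Pi_\Sigma\|_{t\to t}\le C_t$.
\end{lemma}
\begin{proof}
Riesz's theorem and Fubini bound the projection onto $\{(a,b):a\ge0\}$.
Changing variables by $GL_2(\Z)$ and taking complements, we obtain a
uniform bound for all closed or open half-planes whose boundary is a
rational line through the origin. The set $\Sigma$ is a disjoint union of
two sets, each an intersection of three such half-planes.
\end{proof}

\subsection{Gaussian integers and congruences}
We regard $\Z^2$ as $\Z[i]$. The letter $p$ always stands for a
\emph{split prime}, that is, a prime $p\equiv1\pmod4$. Fix a factorization
$p=\varpi_p\bar\varpi_p$ into Gaussian primes. Let $v_p$ be the valuation
of $\Q(i)$ at $\varpi_p$, with $v_p(0)=\infty$. On $\Q$ it is the usual
$p$-adic valuation.

Suppose that $P_n\ne\varnothing$ and put $\nu_p=v_p(n)$. Unique
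factorization applied to $z\bar z=n$ shows that
\begin{equation}\label{eq:levels}
 \{z\in P_n:v_p(z)=k\}=\varpi_p^k\bar\varpi_p^{\,\nu_p-k}P_{n/p^{\nu_p}}
 \qquad(0\le k\le\nu_p),
\end{equation}
and that the numbers $v_p(z)$ determine $z\in P_n$ up to a unit. Hence
\begin{equation}\label{eq:product}
 z\longmapsto(v_p(z))_{p\mid n}\quad\text{maps $P_n$ four-to-one onto }
 \prod_{p\mid n}\{0,\ldots,\nu_p\}.
\end{equation}

For $z,w\in\Q(i)^\times$, write
\[
 z\sim_pw\quad\Longleftrightarrow\quad v_p(z-w)>v_p(z).
\]
This says that $w/z$ belongs to the multiplicative group
$\{u:v_p(u-1)>0\}$. So $\sim_p$ is an equivalence relation that respects
products and quotients, and $v_p$ is constant on its classes. If
$v_p(u^2-1)>0$, then one of $v_p(u-1)$ and $v_p(u+1)$ is positive. Thus
\begin{equation}\label{eq:roots}
 z^2\sim_pw^2\quad\Longrightarrow\quad z\sim_pw\ \text{ or }\ z\sim_p-w.
\end{equation}
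If $q$ is a product of $\omega(q)$ distinct split primes, then
$z\sim_qw$ means that $z\sim_pw$ for all $p\mid q$.

A \emph{$p$-adic sector} is a set
$\{\xi\in\Z[i]\setminus\{0\}:\xi/\bar\xi\sim_p\lambda\}$ with
$\lambda\in\Q(i)^\times$.

\begin{lemma}\label{lem:adic}
There is an absolute constant $A_0\ge2$ such that
$\|\Pi_\Sigma\|_{6\to6}\le A_0$ for every $p$ and every $p$-adic sector
$\Sigma$.
\end{lemma}
\begin{proof}
For $j\ge0$, consider the finite-index subgroups
\[
 \begin{aligned}
 \Lambda_j&=\{\xi\in\Z[i]:v_p(\xi)\ge j,\ v_p(\xi-\lambda\bar\xi)\ge j\},\\
 \Lambda_j'&=\{\xi\in\Z[i]:v_p(\xi)\ge j,\ v_p(\xi-\lambda\bar\xi)\ge j+1\}.
 \end{aligned}
\]
They satisfy $\Lambda_j\supset\Lambda_j'\supset\Lambda_{j+1}$, and
$\Lambda_j'\setminus\Lambda_{j+1}=\{\xi\in\Sigma:v_p(\xi)=j\}$. Therefore
\[
 \Pi_\Sigma=\sum_{j\ge0}\bigl(\Pi_{\Lambda_j'}-\Pi_{\Lambda_{j+1}}\bigr),
\]
where only finitely many terms act on a given trigonometric polynomial.
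For a finite-index subgroup $\Lambda$, the operator $\Pi_\Lambda$ averages
over translations by the annihilator of $\Lambda$ in $\T^2$. It is thus
the conditional expectation onto the sets invariant under these
translations. Nested subgroups give nested $\sigma$-algebras, so
Burkholder's inequality applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix $n$ with $P_n\ne\varnothing$, and put $M=|P_n|$ and $J=J_3(P_n)$. Let
$r$ be the number of split primes dividing $n$, and list their squarefree
products as $1=q_1<q_2<\cdots<q_{2^r}$. By \eqref{eq:product},
\begin{equation}\label{eq:M}
 M=4\prod_{p\mid n}(\nu_p+1)\ge2^r.
\end{equation}
Let $\Omega$ be the set of $\mathbf z\in P_n^6$ with
$z_1+z_2+z_3=z_4+z_5+z_6$, so that $|\Omega|=J$. For $q=q_j$ with $j\ge2$,
define
\[
 N_q=\#\{\mathbf z\in\Omega:z_1\ne z_4,\ z_1\sim_qz_4\},
\]
and let $\rho_qM$ be the size of the largest class of $\sim_q$ in $P_n$.
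Call $n$ \emph{extremal} if $J_3(P_m)/|P_m|^3\le J/M^3$ for all $m\le n$
with $P_m\ne\varnothing$.

The first proposition bounds $N_q$ from below when $q$ is prime. The other
three combine to bound it from above for every $q$.

\begin{proposition}\label{prop:lower}
If $n$ is extremal, then $J\le420\,(N_p+3M^3)$ for every split prime
$p\mid n$.
\end{proposition}

\begin{proposition}[Cushman--Demeter--Wu]\label{prop:subsets}
For every $S\subset P_n$ and $\eps>0$,
\[
 J_3(S)\le C_\eps|S|^{3+\eps}.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
For $q=q_j$ with $j\ge2$, and every $\eps>0$,
\[
 N_q\le C_\eps A_0^{\omega(q)}\rho_q^{1/4}M^{3+\eps}.
\]
\end{proposition}

\begin{proposition}\label{prop:classes}
For $q=q_j$ with $j\ge2$,
\[
 \rho_q\le\frac1j\prod_{p\mid q}\frac3{\nu_p+1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An integer $m\le n$ that maximizes $J_3(P_m)/|P_m|^3$ is extremal, so it
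is enough to treat extremal $n$. We may also suppose that $J\ge2520M^3$.
Proposition~\ref{prop:lower} then gives
\begin{equation}\label{eq:proportion}
 N_p\ge J/840\qquad\text{for every split prime }p\mid n.
\end{equation}
We shall show that $M$ is bounded by an absolute constant. Since
$J\le M^5$, this proves \eqref{eq:main}.

Let $0<\eta<1$. Give $\mathbf z\in\Omega$ the weight $W(\mathbf z)=1$ if
$z_1=z_4$, and otherwise
\[
 W(\mathbf z)=\prod_{\substack{p\mid n\\z_1\sim_pz_4}}
              \bigl(1+\eta(\nu_p+1)^{1/4}\bigr).
\]
We have $1+\eta y\ge y^\eta$ for $y>0$. So \eqref{eq:proportion} and
\eqref{eq:M} imply, with $c=1/3360$, that
\[
 \frac1J\sum_{\mathbf z\in\Omega}\log W(\mathbf z)
 \ge\frac\eta4\sum_{p\mid n}\frac{N_p}J\log(\nu_p+1)
 \ge c\eta\log(M/4).
\]
By the arithmetic--geometric mean inequality and $J\ge M^3$,
\begin{equation}\label{eq:W:lower}
 \sum_{\mathbf z\in\Omega}W(\mathbf z)\ge M^3(M/4)^{c\eta}.
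\end{equation}

For an upper bound, expand the product defining $W$ and apply
Propositions~\ref{prop:subsets}--\ref{prop:classes}. The powers of
$\nu_p+1$ cancel, and with $B=3^{1/4}A_0$ we find
\begin{equation}\label{eq:W:upper}
 \sum_{\mathbf z\in\Omega}W(\mathbf z)
 =J+\sum_{j=2}^{2^r}N_{q_j}\prod_{p\mid q_j}\bigl(\eta(\nu_p+1)^{1/4}\bigr)
 \le C_\eps M^{3+\eps}\sum_{j=1}^{2^r}\frac{(B\eta)^{\omega(q_j)}}{j^{1/4}}.
\end{equation}
By H\"older's inequality and $2^r\le M$, the last sum is at most
\[
 \bigl(1+(B\eta)^{4/3}\bigr)^{3r/4}
 \Bigl(\sum_{j=1}^{2^r}\frac1j\Bigr)^{1/4}
 \le M^{2(B\eta)^{4/3}}(1+\log M)^{1/4}.
\]
As $4/3>1$, we can fix an absolute $\eta$ so small that
$2(B\eta)^{4/3}\le c\eta/4$. Take $\eps=c\eta/4$. Then \eqref{eq:W:lower}
and \eqref{eq:W:upper} give $M^{c\eta/2}\le C(1+\log M)^{1/4}$, and so $M$
is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
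\begin{proof}
Write $v=v_p$ and $\nu=\nu_p\ge1$. For $u\in\Z[i]$, let $R(u)$ count the
triples $(z_1,z_2,z_3)\in P_n^3$ with sum $u$, so that
$\|R\|_{\ell^2}^2=J$. Let $R_0(u)$ count those with
$v(z_1)=v(z_2)=v(z_3)$, and $R_1(u)$ those with
$v(z_1)<\min\{v(z_2),v(z_3)\}$.

Among three integers that are not all equal, either the minimum or the
maximum occurs only once. Conjugation exchanges these two cases, because
$v(\bar z)=\nu-v(z)$ on $P_n$. Hence
\begin{equation}\label{eq:R}
 R(u)\le R_0(u)+3R_1(u)+3R_1(\bar u).
\end{equation}
By \eqref{eq:levels}, each of the $\nu+1$ level sets of $v$ in $P_n$ has
the same energy as $P_{n/p^\nu}$, and $|P_{n/p^\nu}|=M/(\nu+1)$. Since $n$
is extremal, this energy is at most $J/(\nu+1)^3$. The triangle inequality
gives
\[
 \|R_0\|_{\ell^2}\le(\nu+1)\Bigl(\frac J{(\nu+1)^3}\Bigr)^{1/2}
 \le(J/2)^{1/2}.
\]
Now \eqref{eq:R} yields $(1-2^{-1/2})J^{1/2}\le6\|R_1\|_{\ell^2}$, and
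therefore $J\le420\|R_1\|_{\ell^2}^2$.

A triple counted by $R_1(u)$ has $v(u-z_1)=v(z_2+z_3)>v(z_1)$, so $u\ne0$
and $z_1\sim_pu$. Every solution counted by $\|R_1\|_{\ell^2}^2$ thus
satisfies $z_1\sim_pz_4$. Separating those with $z_1=z_4$, we obtain
$\|R_1\|_{\ell^2}^2\le N_p+MJ_2(P_n)$. Finally $J_2(P_n)\le3M^2$, since
zero has $M$ ordered representations as a sum of two points of $P_n$ and
any other vector has at most two.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:subsets}}
\begin{proof}
By \eqref{eq:h}, the triangle inequality in $L^6$ and symmetry, we may
assume that $S$ lies on the closed lower semicircle. This is the graph of
a strictly convex function $\varphi$. Let $K(D)$ be the largest value of
$J_3(S)^{1/3}$ over all $n$ and all such $S$ with $|S|\le D$. Suppose that
$|S|\le LD$, where $L,D$ are positive integers. Cut $S$, from left to
right, into blocks $S_1,\ldots,S_L$ of at most $D$ points each.

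Fix $u\in\Z^2$. Take two triples in $S$ with sum $u$, with first
coordinates $a_1\le a_2\le a_3$ and $a_1'\le a_2'\le a_3'$. We claim that
\begin{equation}\label{eq:interlace}
 a_1\le a_1'\quad\Longrightarrow\quad a_3\le a_3'\ \text{ and }\ a_2\ge a_2'.
\end{equation}
Indeed, $\sum a_j=\sum a_j'$. If $a_1\le a_1'$ and $a_3>a_3'$, then
$(a_j)$ majorizes $(a_j')$ and differs from it. Karamata's inequality
\cite{Karamata} says that then $\sum\varphi(a_j)>\sum\varphi(a_j')$,
although both sides equal the second coordinate of $u$. So $a_3\le a_3'$,
and $a_2\ge a_2'$ follows.

List the increasing triples with sum $u$ in order of $a_1$. By
\eqref{eq:interlace}, each of their three block indices is monotone along
the list, and so changes fewer than $L$ times. Allowing for permutations,
the triples with sum $u$ lie in at most $18L$ of the boxes
$S_j\times S_k\times S_l$. Apply Cauchy--Schwarz over these boxes and sum
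over $u$ to get
\begin{equation}\label{eq:boxes}
 J_3(S)\le18L\sum_{j,k,l}\|f_{S_j}f_{S_k}f_{S_l}\|_2^2
 =18L\Bigl\|\,|S|+\sum_jh_{S_j}\Bigr\|_3^3.
\end{equation}

If $j<k$, strict convexity makes the slope of every chord of $S_j$ smaller
than that of every chord of $S_k$. The nonzero functions $h_{S_j}$
therefore have their frequencies in pairwise disjoint real sectors. For
$3<t<\infty$, Lemmas~\ref{lem:sum} and~\ref{lem:real} and \eqref{eq:h}
give $\|\sum_jh_{S_j}\|_3\le C_tL^{1/s}K(D)$. Inserting this in
\eqref{eq:boxes}, we arrive at
\[
 K(LD)\le3L^{4/3}D+C_tL^{1+\frac1{3(t-2)}}K(D).
\]
Given $\delta>0$, choose $t$ with $\frac1{3(t-2)}<\delta$. Then choose
$L\ge2$ so large that the coefficient of $K(D)$ is at most
$\frac12L^{1+\delta}$. Starting from $K(1)=1$, induction gives
$K(L^k)\le6L^{1/3}L^{k(1+\delta)}$ for all $k\ge0$. As $K$ is
nondecreasing, $K(D)\le C_\delta D^{1+\delta}$ for all $D$. Take
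$\delta=\eps/3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
\begin{proof}
Let $S$ run over the classes of $\sim_q$ in $P_n$, and pick $z_S\in S$.
By orthogonality and H\"older's inequality,
\begin{equation}\label{eq:Nq}
 N_q=\int_{\T^2}|f_{P_n}|^4\sum_Sh_S
 \le J^{2/3}\Bigl\|\sum_Sh_S\Bigr\|_3.
\end{equation}
A chord $\xi=z-w$ of $S$ satisfies $\bar\xi=n/z-n/w=-n\xi/(zw)$, that is,
$\xi/\bar\xi=-zw/n$. It therefore belongs to
\[
 \Sigma_S=\{\xi\in\Z[i]\setminus\{0\}:\xi/\bar\xi\sim_q-z_S^2/n\}.
\]
This set is an intersection of $\omega(q)$ sectors, one for each
$p\mid q$, so $\|\Pi_{\Sigma_S}\|_{6\to6}\le A_0^{\omega(q)}$ by
Lemma~\ref{lem:adic}. If $\Sigma_{S'}$ meets $\Sigma_S$, then
\eqref{eq:roots} gives $z_{S'}\sim_p\pm z_S$ for each $p\mid q$. For fixed
$S$, the signs determine $S'$. Hence no point lies in more than
$2^{\omega(q)}\le A_0^{\omega(q)}$ of the sets $\Sigma_S$.

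Use Lemma~\ref{lem:sum} with $t=6$ and $s=4/3$, followed by \eqref{eq:h}
and Proposition~\ref{prop:subsets}. Since $\sum_S|S|=M$ and
$|S|\le\rho_qM$, we get
\[
 \Bigl\|\sum_Sh_S\Bigr\|_3
 \le C_\eps A_0^{\omega(q)}M^{\eps/3}\Bigl(\sum_S|S|^{4/3}\Bigr)^{3/4}
 \le C_\eps A_0^{\omega(q)}\rho_q^{1/4}M^{1+\eps/3}.
\]
Substitute this and $J\le C_\eps M^{3+\eps}$ into \eqref{eq:Nq}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classes}}
\begin{proof}
Let $S$ be a class of $\sim_q$ in $P_n$, where $q=q_j$. For each split
prime $p\mid n$, every point of $P_n$ is divisible by $\varpi_p$ or by
$\bar\varpi_p$. So for $z\in S$ and $d\in\{q_1,\ldots,q_j\}$ we can choose
a Gaussian integer $g=g(z,d)$ with $g\mid z$ and $g\bar g=d$. Put
\[
 \Phi(z,d)=z\bar g/g\in P_n.
\]
For $p\mid q$, the valuation $v_p$ is constant on $S$, and multiplication
by $\bar g/g$ changes it by at most one. By \eqref{eq:product}, $\Phi$
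takes at most $M\prod_{p\mid q}3/(\nu_p+1)$ values. Its domain has $j|S|$
elements, so it remains to show that $\Phi$ is injective.

Suppose that $\Phi(z,d)=\Phi(z',d')$, with chosen divisors $g,g'$, and
write $g\bar g'=a+ib$. Then
\[
 z(a-ib)=z'(a+ib),\qquad a^2+b^2=dd'\le q^2.
\]
From $z\sim_qz'$ we infer $a+ib\sim_qa-ib$, which means that
\[
 v_p(2ib)>v_p(a+ib)\ge0\qquad(p\mid q).
\]
Since $q>1$ is odd and squarefree, this forces both $a\ne0$ and $q\mid b$.
As $b^2<a^2+b^2\le q^2$, we conclude that $b=0$. Thus $z=z'$ and
$dd'=a^2$. The integers $d,d'$ are squarefree, so $d=d'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} A.~Benedek and R.~Panzone,
\emph{The spaces $L^p$, with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BB} E.~Bombieri and J.~Bourgain,
\emph{A problem on sums of two squares},
Int. Math. Res. Not. IMRN (2015), no.~11, 3343--3407.

\bibitem{Burkholder} D.~L. Burkholder,
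\emph{Martingale transforms},
Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{CDW} A.~Cushman, C.~Demeter and S.~Wu,
\emph{Near optimal three-fold additive energy bound for points on convex
curves}, arXiv:2608.12316 (2026).

\bibitem{DFGGL} Y.~Deng, C.~Fan, S.~Guo, Z.~Guo and Y.~Luo,
\emph{Sharp Strichartz estimates on the one-dimensional torus},
arXiv:2609.18670 (2026).

\bibitem{ESS} J.-H. Evertse, H.~P. Schlickewei and W.~M. Schmidt,
\emph{Linear equations in variables which lie in a multiplicative group},
Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{Karamata} J.~Karamata,
\emph{Sur une in\'egalit\'e relative aux fonctions convexes},
Publ. Math. Univ. Belgrade \textbf{1} (1932), 145--148.

\bibitem{KKW} M.~Krishnapur, P.~Kurlberg and I.~Wigman,
\emph{Nodal length fluctuations for arithmetic random waves},
Ann. of Math. (2) \textbf{177} (2013), 699--737.

\bibitem{LY} Z.~K. Li and P.-L. Yung,
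\emph{An improved high-low method for the parabola},
arXiv:2609.33949 (2026).

\bibitem{Riesz} M.~Riesz,
\emph{Sur les fonctions conjugu\'ees},
Math. Z. \textbf{27} (1928), 218--244.

\bibitem{XZ} G.~Xie and C.~Zhang,
\emph{Sharp bounds for toral eigenfunctions and threefold additive energy
on circles}, arXiv:2610.37423 (2026).

\bibitem{ZZ} L.~Zhang and W.~Zhang,
\emph{Bourgain's conjecture for the two-torus via Vojta's height
inequality}, arXiv:2612.21341 (2026).
\end{thebibliography}
\end{document}
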